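\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ui}{\mathrm{i}}
\newcommand\norma[1]{\left\lVert#1\right\rVert}
\newcommand\abs[1]{\left\lvert#1\right\rvert}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}

\title[HKT Calabi-Yau equation and the Legendre transform]{The quaternionic Calabi conjecture on Abelian hypercomplex nilmanifolds via a partial Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gentili and Vezzoni: on $8$-dimensional $2$-step nilmanifolds with an Abelian hypercomplex structure, the quaternionic Monge-Amp\`ere equation has a smooth solution for all normalized $T^3$-invariant data. The solution is the Legendre transform, in one variable, of the minimizer of a uniformly convex functional. Only the textbook theory of linear elliptic equations is used.
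\end{abstract}

\maketitle

\section{Introduction}

Yau's theorem \cite{Y} on K\"ahler metrics with prescribed volume form has a conjectural quaternionic counterpart, due to Alesker and Verbitsky \cite{AV}. This note concerns a family of non-K\"ahler examples on which it was tested by Gentili and Vezzoni \cite{GV}.

Let $M$ be a compact manifold of dimension $4n$, with complex structures $J_1$, $J_2$ and $J_3=J_1J_2=-J_2J_1$, and let $g$ be a metric which is Hermitian for all three. Types of forms and Dolbeault operators will always refer to $J_1$. One says that $g$ is {\em hyperK\"ahler with torsion} (HKT) when the $(2,0)$-form
\[
\Omega=g(J_2\cdot,\cdot)+\ui\, g(J_3\cdot,\cdot)
\]
is $\partial$-closed. Put $\partial_{J_2}=-J_2^{-1}\bar\partial J_2$, where $J_2\alpha=(-1)^k\alpha(J_2\cdot,\dots,J_2\cdot)$ for a $k$-form $\alpha$, and suppose that $(M,J_1)$ has a holomorphic volume form $\Theta$. The conjecture predicts that the {\em quaternionic Monge-Amp\`ere equation}
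\begin{equation}\label{QMA}
(\Omega+\partial\partial_{J_2}\psi)^n=\mathrm{e}^F\Omega^n
\end{equation}
has a solution $\psi\in C^\infty(M)$ as soon as $F\in C^\infty(M)$ obeys the necessary condition
\begin{equation}\label{normalization}
\int_M(\mathrm{e}^F-1)\,\Omega^n\wedge\bar\Theta=0\,.
\end{equation}

Alesker \cite{A} proved this in the presence of a compatible flat hyperK\"ahler metric, and a parabolic proof was given in \cite{BGV}. Flatness was removed by Dinew and Sroka \cite{DS}, and the locally conformally hyperK\"ahler case is treated in \cite{GV2}. For locally flat hypercomplex structures, Gentili, Trusiani and Vezzoni \cite{GTV} construct continuous weak solutions by pluripotential theory.

\medskip
The examples of \cite{GV} are the nilmanifolds $M_i=\Gamma_i\backslash N_i$, where
\begin{align*}
N_1=H_1(2)\times\R^3\,, && N_2=H_2(1)\times\R^2\,, && N_3=H_3(1)\times\R
\end{align*}
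are the groups in the classification of Dotti and Fino \cite{DF}. Here $H_1(2)$, $H_2(1)$, $H_3(1)$ are the real, complex and quaternionic Heisenberg groups of dimension $5$, $6$, $7$, and $\Gamma_i$ is the standard integer lattice. Each $M_i$ has an invariant HKT structure and fibres over $T^5$ as a principal $T^3$-bundle (see section \ref{pre}). Our purpose is to give a simpler proof of the following result.

\begin{teor}[Gentili-Vezzoni \cite{GV}]\label{main}
Let $F\in C^\infty(M_i)$ be $T^3$-invariant and satisfy \eqref{normalization}. Then equation \eqref{QMA} on $(M_i,J_1,J_2,J_3,g)$ has a smooth $T^3$-invariant solution.
\end{teor}

Write $(x,t)=(x^1,\dots,x^4,t)$ for the coordinates on $T^5=\R^5/\Z^5$, and let $f=\mathrm{e}^F$. For invariant data the problem becomes
\begin{equation}\label{reduced}
(1+\Delta_x\phi)(1+\phi_{tt})-\abs{\nabla_x\phi_t}^2=f\,,\qquad\text{where }\int_{T^5}f=1\,.
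\end{equation}
In \cite{GV} this equation is solved by the continuity method. That requires a $C^0$-estimate of Alexandrov-Bakelman-Pucci type, bounds for the Laplacian and the gradient, and Alesker's version of the Evans-Krylov theorem. One may also regard \eqref{reduced} as a special case of \eqref{QMA} on a flat $8$-torus and appeal to \cite{A,BGV,DS}, but these works rest on similar chains of estimates.

None of those estimates is needed here, and neither is the continuity method. A Legendre transform in $t$, with dual variable $s$, changes \eqref{reduced} into the {\em dual equation}
\begin{equation}\label{dual}
\Delta_xv+f(x,s+v_s)(1+v_{ss})=1\,,
\end{equation}
which is uniformly elliptic whatever $v$ is. We solve \eqref{dual} directly and transform back.

The transform itself is not new. The operator in \eqref{reduced}, acting on $\phi+t^2/2$, was introduced by Donaldson \cite{D}. For a constant right-hand side he showed that the Legendre transform in $t$ turns its Dirichlet problem into a free boundary problem for a linear equation, and he suggested the variational form of the latter as a route to existence \cite[Sections 3 and 4.2]{D}. The same change of variables is applied to entire solutions by He \cite{H}, and the periodic form of the partial Legendre transform that we use appears in Guan-Phong \cite{GP}. What we add is that for an arbitrary $f$ the dual equation, although non-linear, still comes from a uniformly convex functional. Moreover, the difference quotients of $v$ in $s$ solve a linear equation, which gives both the smoothness of $v$ and the invertibility of the transform.

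\medskip
The note is organized as follows. In section \ref{pre} we derive \eqref{reduced}. In section \ref{sec_dual} we find a smooth solution $v$ of \eqref{dual}, and in section \ref{sec_convex} we show that $1+v_{ss}>0$. The transform is carried out in section \ref{Proof}.

\section{Preliminaries}\label{pre}

We recall the setting of \cite{GV} and, for completeness, repeat the reduction to the base. The group $N_i$ has a left-invariant frame $\{e_1,\dots,e_8\}$ whose dual coframe satisfies
\[
de^5=-\delta(e^{12}-e^{34})\,,\qquad de^6=-\delta'(e^{13}+e^{24})\,,\qquad de^7=-\delta'(e^{14}-e^{23})\,,
\]
the other $e^r$ being closed. Here $(\delta,\delta')=(1,0),(0,1),(1,1)$ for $i=1,2,3$ respectively. The metric $g$ makes the frame orthonormal, and the hypercomplex structure is determined by $J_re_1=e_{r+1}$ and $J_re_5=e_{r+5}$ for $r=1,2,3$. The $T^3$-action is generated by $e_5,e_6,e_7$. With the $x^r$ suitably numbered, the bundle projection $M_i\to T^5$ sends $e_1,\dots,e_4,e_8$ to $\partial_{x^1},\dots,\partial_{x^4},\partial_t$. We do not distinguish between a function on $T^5$ and its pull-back to $M_i$.

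\begin{lem}\label{lem_reduction}
Let $F,\phi\in C^\infty(T^5)$ and $f=\mathrm{e}^F$. Then \eqref{normalization} is equivalent to $\int_{T^5}f=1$, and $\psi=4\phi$ solves \eqref{QMA} if $\phi$ solves \eqref{reduced}.
\end{lem}
\begin{proof}
Consider the $(1,0)$-coframe $\zeta^r=e^{2r-1}+\ui e^{2r}$, dual to $Z_r=\frac12(e_{2r-1}-\ui e_{2r})$. We have $\Omega=\zeta^{12}+\zeta^{34}$. By the structure equations each $d\zeta^r$ is a combination of the forms $\zeta^j\wedge\bar\zeta^k$ with $j,k\in\{1,2\}$, so $\partial\zeta^r=0$ and $d\zeta^{1234}=0$. Hence $\Theta$ is a constant multiple of $\zeta^{1234}$, and $\Omega^2\wedge\bar\Theta$ is a non-zero constant multiple of $e^1\wedge\dots\wedge e^8$. Integration along the fibres gives the first claim.

Since $Z_3$ and $\bar Z_3$ annihilate invariant functions,
\[
\partial_{J_2}\psi=J_2\bar\partial\psi=(\bar Z_1\psi)\,\zeta^2-(\bar Z_2\psi)\,\zeta^1-(\bar Z_4\psi)\,\zeta^3\,.
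\]
On invariant functions the $e_r$ commute. Setting $b_r=Z_r\bar Z_4\psi=\phi_{2r,t}+\ui\phi_{2r-1,t}$ for $r=1,2$, we therefore get
\[
\Omega+\partial\partial_{J_2}\psi=(1+\Delta_x\phi)\zeta^{12}+(1+\phi_{tt})\zeta^{34}-b_1\zeta^{13}-\bar b_1\zeta^{24}-b_2\zeta^{23}+\bar b_2\zeta^{14}\,.
\]
The square of this form is $\bigl((1+\Delta_x\phi)(1+\phi_{tt})-\abs{b_1}^2-\abs{b_2}^2\bigr)\Omega^2$, and $\abs{b_1}^2+\abs{b_2}^2=\abs{\nabla_x\phi_t}^2$.
\end{proof}

For the rest of the proof we fix a positive $f\in C^\infty(T^5)$ with $\int_{T^5}f=1$, and we put $\lambda=\min f$, $\Lambda=\max f$. Thus $0<\lambda\leq1\leq\Lambda$.

\section{Solution of the dual equation}\label{sec_dual}

In this section and the next the coordinates on $T^5$ are called $(x,s)$. We shall use the following special cases of two classical theorems on linear equations. In both, $a\colon T^5\to[\lambda,\Lambda]$ is measurable and $b\in L^\infty(T^5)$.

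\begin{teor}[De Giorgi-Nash, Theorem 8.24 in \cite{GT}]\label{DGN}
There are $\alpha\in(0,1)$ and $C>0$, depending only on $\lambda,\Lambda$, such that every weak solution $u\in W^{1,2}(T^5)$ of $\Delta_xu+\partial_s(au_s)=\partial_sb$ satisfies
\[
\norma{u}_{C^{0,\alpha}}\leq C\left(\norma{u}_{L^2}+\norma{b}_{L^\infty}\right).
\]
\end{teor}

\begin{teor}[Schauder regularity, Theorem 9.19 in \cite{GT}]\label{Schauder}
Let $u\in W^{2,2}(T^5)$ satisfy $\Delta_xu+au_{ss}=b$ almost everywhere. If $a,b\in C^{k,\alpha}(T^5)$, with $k\geq0$ and $\alpha\in(0,1)$, then $u\in C^{k+2,\alpha}(T^5)$.
\end{teor}

The next proof follows the usual scheme for regular variational problems, which goes back to the solution of Hilbert's nineteenth problem.

\begin{prop}\label{prop_dual}
Equation \eqref{dual} has a solution $v\in C^\infty(T^5)$.
\end{prop}
\begin{proof}
Define
\[
G(x,t)=\int_0^tf(x,r)\,dr\,,\qquad H(x,s,\xi)=\int_0^\xi\bigl(G(x,s+r)-G(x,s)\bigr)\,dr\,.
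\]
The function $H$ is periodic in $(x,s)$, and $H_{\xi\xi}=f(x,s+\xi)\in[\lambda,\Lambda]$. As $H$ and $H_\xi$ vanish at $\xi=0$, we have $\lambda\xi^2\leq 2H\leq\Lambda\xi^2$ and $\abs{H_\xi}\leq\Lambda\abs{\xi}$. So the functional
\[
E(v)=\int_{T^5}\Bigl(\tfrac12\abs{\nabla_xv}^2+H(x,s,v_s)+\bigl(1-f(x,s)\bigr)v\Bigr)\,dx\,ds
\]
is convex and continuous on $W^{1,2}(T^5)$. By the Poincar\'e inequality it is coercive on the functions of zero mean, and hence has a minimizer $v$ among them. Since $\int_{T^5} f=1$, adding a constant does not change $E$, so $v$ minimizes $E$ on the whole of $W^{1,2}(T^5)$. The Euler-Lagrange equation is $\Delta_xv+\partial_s[H_\xi(x,s,v_s)]=1-f$, that is,
\begin{equation}\label{EL}
\Delta_xv+\partial_s\bigl[G(x,s+v_s)\bigr]=1
\end{equation}
in the sense of distributions on $T^4\times\R$.

For $0<h\leq1$ consider the following functions on $T^5$:
\[
q_h=\frac{v(x,s+h)-v(x,s)}{h}\,,\qquad p_h=1+\partial_sq_h\,,\qquad a_h=\int_0^1f(x,s+v_s+rhp_h)\,dr\,.
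\]
Note that $\lambda\leq a_h\leq\Lambda$. When $s$ is replaced by $s+h$, the quantity $s+v_s$ changes by $hp_h$, and so $G(x,s+v_s)$ changes by $ha_hp_h$. Subtracting \eqref{EL} from its translate, we obtain
\begin{equation}\label{key}
\Delta_xq_h+\partial_s(a_hp_h)=0\,,\qquad\text{i.e.}\qquad\Delta_xq_h+\partial_s(a_h\partial_sq_h)=-\partial_sa_h\,.
\end{equation}
Testing \eqref{key} with $q_h$ gives $\lambda\norma{\nabla q_h}_{L^2}^2\leq\Lambda\norma{\nabla q_h}_{L^2}$. Since the $q_h$ have zero mean, they are bounded in $W^{1,2}$ uniformly in $h$, and then also in $C^{0,\alpha}$ by Theorem \ref{DGN}. They converge to $v_s$ as distributions when $h\to0$, so $v_s\in W^{1,2}\cap C^{0,\alpha}$.

We can now apply the chain rule in \eqref{EL}. This gives \eqref{dual}, which we write as
\[
\Delta_xv+a_0v_{ss}=1-a_0\,,\qquad a_0=f(x,s+v_s)\in C^{0,\alpha}(T^5)\,.
\]
In particular the full Laplacian of $v$ lies in $L^2$, whence $v\in W^{2,2}$. By Theorem \ref{Schauder}, $a_0\in C^{k,\alpha}$ implies $v\in C^{k+2,\alpha}$, which in turn implies $a_0\in C^{k+1,\alpha}$. By induction $v$ is smooth.
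\end{proof}

\section{Convexity in the dual variable}\label{sec_convex}

To invert the Legendre transform we need $v+s^2/2$ to be strictly convex in $s$. We let the step $h$ in \eqref{key} decrease from a full period to zero, in the spirit of the sliding method of Berestycki and Nirenberg \cite{BN}.

\begin{prop}\label{prop_convex}
The function $v$ of Proposition \ref{prop_dual} satisfies $1+v_{ss}>0$.
\end{prop}
\begin{proof}
Since $p_h=1+\int_0^1v_{ss}(x,s+rh)\,dr$, both $p_h$ and $a_h$ extend smoothly to $h=0$, with $p_0=1+v_{ss}$. Differentiating \eqref{key} in $s$ we find, for every $h\in[0,1]$,
\[
\Delta_xp_h+\partial_s^2(a_hp_h)=0\,.
\]
Let $m(h)=\min_{T^5}p_h$, and suppose $m(h)=0$ for some $h$. Then $p_h\geq0$, so
\[
\Delta_xp_h+a_h\,\partial_s^2p_h+2(\partial_sa_h)\,\partial_sp_h-\abs{\partial_s^2a_h}p_h\leq0\,.
\]
By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, a non-negative solution of this inequality which vanishes at one point vanishes identically. This is impossible, because $\int_{T^5}p_h=1$.

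Thus the continuous function $m$ has no zero in $[0,1]$. By periodicity $q_1=0$, so $m(1)=1$. Hence $m(0)>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Proof}

By Lemma \ref{lem_reduction}, Theorem \ref{main} is a consequence of the next statement.

\begin{teor}\label{teor_torus}
For every positive $f\in C^\infty(T^5)$ with $\int_{T^5}f=1$, equation \eqref{reduced} has a solution $\phi\in C^\infty(T^5)$ with $1+\phi_{tt}>0$.
\end{teor}
\begin{proof}
Take $v$ from Proposition \ref{prop_dual} and put $p=1+v_{ss}$, which is positive by Proposition \ref{prop_convex}. For each $x$, the map $s\mapsto s+v_s(x,s)$ has derivative $p$ and commutes with integer translations. Therefore
\[
\Phi(x,s)=(x,s+v_s(x,s))
\]
is a diffeomorphism of $T^5$, and we may define $\phi\in C^\infty(T^5)$ by
\[
\phi\circ\Phi=-v-\tfrac12v_s^2\,.
\]
Below, the derivatives of $\phi$ are evaluated at $(x,t)=\Phi(x,s)$. Differentiating the definition in $s$ and in $x^r$ gives $p\,\phi_t=-p\,v_s$ and $\phi_r+\phi_tv_{rs}=-v_r-v_sv_{rs}$, that is,
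\[
\phi_t=-v_s\,,\qquad\phi_r=-v_r\,,\qquad r=1,\dots,4\,.
\]
Differentiating once more gives $p\,\phi_{tt}=1-p$, $p\,\phi_{rt}=-v_{rs}$ and $\phi_{rr}+\phi_{rt}v_{rs}=-v_{rr}$. Hence
\[
1+\phi_{tt}=\frac1p\,,\qquad\nabla_x\phi_t=-\frac{\nabla_xv_s}{p}\,,\qquad1+\Delta_x\phi=1-\Delta_xv+\frac{\abs{\nabla_xv_s}^2}{p}\,,
\]
and by \eqref{dual} we conclude that
\[
(1+\Delta_x\phi)(1+\phi_{tt})-\abs{\nabla_x\phi_t}^2=\frac{1-\Delta_xv}{p}=f(x,s+v_s)=f(x,t)\,.\qedhere
\]
\end{proof}

For $\psi=4\phi$, the form $\Omega+\partial\partial_{J_2}\psi$ corresponds to a $2\times2$ quaternionic Hermitian matrix with a diagonal entry $1+\phi_{tt}>0$ and determinant $f>0$. It is therefore positive, and so it is the form of an HKT metric on $M_i$ with the prescribed volume.

\section{Further Developments}

The argument of sections \ref{sec_dual}--\ref{Proof} translates and differentiates the equation only in the variable $s$, and the flatness of $T^4$ plays no role in it. The same proof gives Theorem \ref{teor_torus} on $X\times S^1$, for any closed connected Riemannian manifold $X$ and any smooth positive $f$ of average $1$.

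It is essential, on the other hand, that the factor $1+\phi_{tt}$ involves a single direction. For the $T^2$-invariant and $S^1$-invariant data discussed at the end of \cite{GV}, this factor contains a Laplacian in two or three variables. Its positivity no longer implies convexity, and we do not know a substitute for the Legendre transform in those cases.

\end{document}
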